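# Thom polynomials of $A_d$ and $I_{a,b}$ in all orders: Schur coefficients and eventual Chern positivity

Claude

*Autonomous unpublished manuscript*

## 1. Introduction

Let $T^Q_r$ be the Thom polynomial of the singularity with local algebra $Q$, for maps $\mathbb C^\bullet\to\mathbb C^{\bullet+r-1}$ with $r\ge1$. We consider
$$A_d=\mathbb C[[X]]/(X^{d+1}),\qquad I_{a,b}=\mathbb C[[X,Y]]/(XY,X^a+Y^b)\quad(b\ge a\ge2).$$
Put $N=\dim Q$ and $d=N-1$, so $N=a+b$ for $I_{a,b}$. Partitions are written in decreasing order. Set $S_\lambda=\det(c_{\lambda_i-i+j})$ and $c_\lambda=\prod c_{\lambda_i}$, and write
$$T^Q_r=\sum_\lambda\sigma_\lambda S_\lambda=\sum_\lambda\chi_\lambda c_\lambda .$$
Only partitions with at most $d$ parts occur [FR]. The *$n$-part* of $T^Q_r$ is the sum of the Schur terms with $\lambda_n\ge r+n-1\ge\lambda_{n+1}$.

### Previous results

Pragacz [P] gave the Schur expansions for $I_{2,2}$ and $A_3$ for all $r$, and the 1-part for every $A_d$. Full proofs appeared in [P1, LP, P2]. Further individual cases, including $A_4$ and $I_{2,3}$ for small $r$, are surveyed by Öztürk and Pragacz [OP]. Pragacz and Weber [PW] proved that $\sigma_\lambda\ge0$ always.

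Bérczi and Szenes [BS] proved a residue formula for every $A_d$. It contains a polynomial $\widehat Q_d$ that must be computed separately for each $d$, which they did for $d\le6$. Bérczi [B2] gave another residue formula, using non-reductive quotients. Fehér–Rimányi [FR] and Kazarian [K] computed the Thom series of many algebras of small dimension. To my knowledge, these works give neither the 2-part for general $d$ or $(a,b)$, nor the size of a general coefficient.

Rimányi [R1] conjectured that $\chi_\lambda\ge0$ for every $A_d$; see also [R2]. Bérczi and Szenes proposed a stronger conjecture and checked it for the first few $d$.

### New results

The first theorem gives every coefficient of every $T^{A_d}_r$, in both bases, up to an explicit relative error. For $\lambda\vdash dr$ put
$$h(\lambda)=\sum_i\max(\lambda_i-r,0),\qquad R_d=200\,d^4\log(6d).$$

**Theorem A.** *Let $d\ge2$ and $r\ge1$, and let $\lambda\vdash dr$ have at most $d$ parts. The coefficients of $T^{A_d}_r$ satisfy*
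$$\sigma_\lambda=\frac{(d!)^r}{d}\,s_\lambda\Big(1,\frac12,\dots,\frac1d\Big)(1+\theta),\qquad 
\chi_\lambda=\frac{(d!)^r}{d}\,m_\lambda\Big(1,\frac12,\dots,\frac1d\Big)(1+\theta'),$$
*where $s_\lambda$ and $m_\lambda$ are the Schur and monomial symmetric polynomials, and*
$$|\theta|,\ |\theta'|\le\exp\frac{R_d-h(\lambda)}{80d^2}.$$

The coefficient $\chi_\lambda$ depends only on the vector $(\lambda_1-r,\dots,\lambda_d-r)$; see (6) below. These numbers form the *Thom series* of $A_d$. Only finitely many such vectors have $h\le R_d$, and all of them occur for $r=\lceil R_d\rceil$. This gives the following.

**Corollary.** *For every $d\ge 2$, Rimányi's conjecture holds for all but finitely many coefficients of the Thom series of $A_d$. More precisely, $\chi_\lambda>0$ and $\sigma_\lambda>0$ whenever $h(\lambda)>R_d$. The conjecture for $A_d$ and all $r$ is equivalent to the single case $r=\lceil R_d\rceil$.*

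The second theorem is exact. Let $J^{(\alpha)}_\mu=\sum_\tau\theta^\mu_\tau(\alpha)p_\tau$ be the integral Jack function of $\mu\vdash N$, expanded in power sums [M, VI.10]. Put
$$J_\mu=\sum_\tau\theta^\mu_\tau(-x/y)\,(-y)^{N-\ell(\tau)}p_\tau .$$
Define
$$\Psi_{A_d}=p_{d+1},\qquad 
\Psi_{I_{a,b}}=\frac{p_{a-1}p_{b+1}-2p_ap_b+p_{a+1}p_{b-1}}{1+\delta_{ab}},$$
and define $\omega_\mu\in\mathbb Q(x,y)$ by $\Psi_Q=\sum_\mu\omega_\mu J_\mu$. Let $C_\mu$ be the alphabet of the $d$ linear forms $ix+jy$ with $j\ge0$, $0\le i<\mu_{j+1}$ and $(i,j)\ne(0,0)$. We use Schur functions in differences of alphabets as in [P], each linear form being one letter.

**Theorem B.** *Let $Q=A_d$ with $d\ge2$, or $Q=I_{a,b}$, and let $r\ge1$. Let $\nu$ be a partition in the rectangle $((r+1)^{d-2})$, with complement $\bar\nu$. Then*
$$\sum_{\alpha_1\ge\alpha_2\ge0}\sigma_{(r+1+\alpha_1,\;r+1+\alpha_2,\;\nu)}\;s_{(\alpha_1,\alpha_2)}(x,y)=\sum_{\mu\vdash N}\omega_\mu\;s_{\bar\nu}\big(C_\mu-\{x,y\}\big).\tag{1}$$
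*For $Q=A_d$, with $\mathsf a(s)$ and $\mathsf l(s)$ the arm and leg of a box $s$,*
$$\omega_\mu=\frac{-Nxy\prod_{v\in C_\mu}v}{\prod_{s\in\mu}\big(\mathsf a(s)x-(\mathsf l(s)+1)y\big)\big((\mathsf a(s)+1)x-\mathsf l(s)y\big)}.\tag{2}$$

Formula (1) gives the whole 2-part. For $d=3$ there is no $n$-part with $n\ge3$, for degree reasons. So, given the known 1-parts, the two main computations of [P] are the case $d=3$ of Theorem B.

As a check, take $A_3$ and $(x,y)=(1,-1)$. For $\bar\nu=(3)$ the right side of (1) is $84/12-8/4=5$. For $\bar\nu=(5)$ it is $876/12-32/4=65$. These agree with Pragacz's values $5$ and $89s_2+24s_{11}=89-24$.

Section 5 adds two short complements. The stronger conjecture of Bérczi and Szenes holds for $d=4$ and fails for $d=5$.

I do not obtain closed formulas for the $n$-parts with $n\ge3$. For $d\ge5$, I do not settle the finitely many remaining cases of Rimányi's conjecture.

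## 2. Proof of Theorem B

### 2.1. Extracting the $n$-part

Let $n\le d$ be at least the embedding dimension of $Q$. Let $H$ be the closure, in the punctual Hilbert scheme of $(\mathbb C^n,0)$, of the set of ideals $I$ with quotient isomorphic to $Q$. Let $V$ be the rank $d$ bundle on $H$ with fibre $\mathfrak m/I$. We also write $V$ for its alphabet of Chern roots.

Put $m=n+r-1$. Let $\mathbb X$ and $\mathbb B$ be the torus weights of the $n$ source and $m$ target coordinates. We use the Damon–Fehér–Rimányi formula [FR]:
$$T^Q_r(\mathbb X-\mathbb B)=\int_H\ \prod_{v\in V,\ \beta\in\mathbb B}(v-\beta).\tag{3}$$
Here $c_i$ is specialised to $s_{(i)}(\mathbb X-\mathbb B)$, and the integral is equivariant. The formula holds for all $r\ge1$. Indeed, a general $I\in H$ has $n\le m$ generators, so the variety of pairs $(I,f)$ with $f_1,\dots,f_m\in I$ maps birationally onto the closure of the singularity class.

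**Lemma 1.** *For $\nu\subset(m^{d-n})$ with complement $\bar\nu$,*
$$G_\nu:=\sum_\alpha\sigma_{(m+\alpha_1,\dots,m+\alpha_n,\nu)}\,s_\alpha(\mathbb X)=\int_Hs_{\bar\nu}(V-\mathbb X).$$

*Proof.* The polynomials $s_\pi(-\mathbb B)$ with $\pi_1\le m$ are linearly independent. We compare the coefficients in (3) for $\pi=(m^n,\kappa)$, where $\kappa\subset(m^{d-n})$.

By the dual Cauchy identity, the coefficient on the right is $\int_Hs_{\bar\kappa}(V)$. On the left it is $\sum_\lambda\sigma_\lambda s_{\lambda/\pi}(\mathbb X)$.

A nonzero term needs $\lambda\supset\pi$. It also needs $\lambda_{n+1}\le m$, since otherwise $\lambda/\pi$ has a column longer than $n$. Thus $\lambda=(m+\alpha_1,\dots,m+\alpha_n,\nu)$ with $\nu_1\le m$, and $s_{\lambda/\pi}=s_\alpha s_{\nu/\kappa}$. We obtain
$$\sum_\nu G_\nu\,s_{\nu/\kappa}(\mathbb X)=\int_Hs_{\bar\kappa}(V)\qquad\text{for all }\kappa .$$
This system is unitriangular, so it has a unique solution. The stated one works, because
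$$s_{\bar\kappa}(V)=\sum_\nu s_{\bar\nu}(V-\mathbb X)\,s_{\bar\kappa/\bar\nu}(\mathbb X)$$
and $s_{\bar\kappa/\bar\nu}=s_{\nu/\kappa}$ by rotation of the skew shape. ∎

For $Q=A_d$ and $n=1$, $H$ is a point and $V=\{x,2x,\dots,dx\}$. The lemma then recovers Pragacz's 1-part. In particular,
$$\sigma_{(dr)}=s_{(r^{d-1})}(2,\dots,d)=(d!)^r.\tag{4}$$

### 2.2. The class of $H$ for $n=2$

Let the coordinates $X,Y$ have weights $x,y$. The torus fixed points are the monomial ideals $I_\mu$, $\mu\vdash N$, and $V$ has weights $C_\mu$ at $I_\mu$. We use two known facts.

1. In localised equivariant homology, $[H]=\sum_\mu\varepsilon_\mu[I_\mu]$, where $\varepsilon_\mu$ is the equivariant multiplicity of $H$ at $I_\mu$ [Br, §4]. It is zero if $I_\mu\notin H$. If $H$ is a union of smooth branches at $I_\mu$, each branch contributes the reciprocal of the product of its tangent weights.

2. The equivariant homology of the punctual Hilbert scheme is free over $\mathbb Q[x,y]$ on Nakajima's classes $\mathfrak q_\tau$, $\tau\vdash N$, of complex dimension $N-\ell(\tau)$. The linear map $[I_\mu]\mapsto J_\mu$ sends $\mathfrak q_\tau$ to a nonzero rational multiple of $p_\tau$ ([N1, Ch. 8], [N2, §3], [LQW]).

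Let $\Psi=\sum\varepsilon_\mu J_\mu$ be the image of $[H]$. By Lemma 1, formula (1) follows once we show $\Psi=\Psi_Q$.

**The case $A_d$.** This class is well known; we check the normalisation. The Jack functions are orthogonal for the scalar product with $\langle p_\tau,p_\tau\rangle=z_\tau\alpha^{\ell(\tau)}$. By [M, VI.10],
$$\langle J^{(\alpha)}_\mu,J^{(\alpha)}_\mu\rangle=\prod_{s\in\mu}(\alpha\mathsf a+\mathsf l+1)(\alpha\mathsf a+\alpha+\mathsf l),\qquad\theta^\mu_{(N)}(\alpha)=\prod_{ix+jy\in C_\mu}(i\alpha-j).$$
These identities give (2).

Near $I_{(N)}$, the variety $H$ consists of the ideals $(Y-\sum_{i=1}^du_iX^i,\,X^N)$. So $\dim H=N-1$, and $\Psi$ is a rational multiple of $p_N$. Also $\varepsilon_{(N)}=1/\prod_{i=1}^d(ix-y)$, which equals (2) for $\mu=(N)$. Hence $\Psi=p_N$.

**The case $I_{a,b}$.** All ideals in $H$ lie in $\mathfrak m^2$, so $I_{(N)},I_{(1^N)}\notin H$. We describe $H$ near the other hook ideals
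$$M=(X^i,XY,Y^{k+1}),\qquad i+k=N,\quad i\ge2,\quad k\ge1 .$$
Every ideal $I\subset\mathfrak m^2$ near $M$ contains a unique element
$$g=XY-\sum_{l=2}^{i-1}u_lX^l-\sum_{l=2}^{k}v_lY^l .$$
By the Morse lemma with parameters, $g=X'Y'$ in coordinates that depend holomorphically on $(u,v)$ and equal $(X,Y)$ at $(u,v)=0$.

The ideals of colength $N$ in the local ring of this node are $(X'^{\,l},Y'^{\,N+1-l})$ and $(X'^{\,l}+sY'^{\,N-l})$ with $s\ne0$ [Ra]. So those near $M$ form two families:
$$(X'Y',\ X'^{\,i}+sY'^{\,k},\ Y'^{\,k+1}),\qquad (X'Y',\ Y'^{\,k+1}+sX'^{\,i-1},\ X'^{\,i}).$$
For $s\neq0$ their algebras are $I_{i,k}$ and $I_{i-1,k+1}$, up to the order of the indices. A family with an index equal to 1 is omitted, as it does not lie in $\mathfrak m^2$. Near $M$, the variety $H$ is the union of those families whose indices are $a,b$.

Each family is a smooth germ of dimension $N-2$ with parameters $(u,v,s)$. Indeed, $u$ and $v$ are restrictions of regular functions on the Hilbert scheme, and so is $s$ along $u=v=0$. The tangent weights are:

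- $(l-1)x-y$ for $u_l$;
- $(l-1)y-x$ for $v_l$;
- $ky-ix$ for $s$ in the first family, and $(i-1)x-(k+1)y$ in the second.

Since $\dim H=N-2$, fact 2 gives
$$\Psi=\sum_{1\le l\le N/2}\gamma_l\,p_lp_{N-l}+L(x,y)\,p_N,$$
with $\gamma_l\in\mathbb Q$ and $L$ a linear form.

Specialise to $(x,y)=(1,-1)$. Then $J_\mu$ becomes $s_\mu$ times the product of the hook lengths. For $\mu=(i,1^k)$ this product is $N(i-1)!\,k!$. The product of the tangent weights is the same number times $(-1)^k$ for the first family, and times $(-1)^{k-1}$ for the second.

Now substitute $p_l\mapsto1-t^l$. This sends $s_{(N-k,1^k)}$ to $(1-t)(-t)^k$ and every other $s_\mu$ to zero. The first family occurs when $k\in\{a,b\}$, and the second when $k+1\in\{a,b\}$. Therefore
$$\Psi\longmapsto(1-t)\sum_{l\in\{a,b\}}(t^l-t^{l-1})=-\frac{(1-t)^2(t^{a-1}+t^{b-1})}{1+\delta_{ab}}.\tag{5}$$
The images $1+t^N-t^l-t^{N-l}$ of $p_lp_{N-l}$ and $1-t^N$ of $p_N$ are linearly independent. The image of $\Psi_{I_{a,b}}$ is also (5). Hence $\Psi=\Psi_{I_{a,b}}+Lp_N$.

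Finally put $(x,y)=(\alpha,-1)$. Since $\varepsilon_{(N)}=0$, the function $\Psi$ is orthogonal to
$$J^{(\alpha)}_{(N)}=\sum_\tau N!\,\alpha^{N-\ell(\tau)}p_\tau/z_\tau .$$
Every $p_\tau$ pairs with this to $N!\,\alpha^N$, and the coefficients of $\Psi_{I_{a,b}}$ sum to zero. So $L=0$, and Theorem B is proved. ∎

## 3. Superadditive sequences

The proof of Theorem A avoids computing $\widehat Q_d$. We express differences of neighbouring normalised coefficients through boundary divisors of a Borel orbit. Each divisor gives a superadditive sequence, and the inequalities of this section make its contribution exponentially small.

Fix $d\ge2$. Let $\Lambda=\{j\in\mathbb Z^d:\sum j_k=0\}$, and put $|j|_+=\sum_k\max(j_k,0)$. Call $j$ *dominant* if $j_1\ge\dots\ge j_d$.

In this section $u_1,\dots,u_d$ is a real sequence, not identically zero, with
$$u_1=0,\qquad u_{a+b}\ge u_a+u_b\quad(a+b\le d).$$
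Such a sequence is nonnegative. Put $x_k=u_k/k$, and scale $u$ so that $\max_kx_k=1$.

**Lemma 2.** *For dominant $j\in\Lambda$, we have $\sum_kj_kx_k\le-|j|_+/(4d)$.*

*Proof.* The argument refines the familiar olympiad inequality $u_k\ge\sum_{i\le k}u_i/i$. Put
$$\bar x_k=\frac1k\sum_{i\le k}x_i,\qquad E_k=u_k-\sum_{i\le k}x_i,\qquad\pi_k=\frac1{k+1}\sum_{i\le k}E_i .$$
All three vanish for $k=1$. For $k\ge2$, direct calculation gives
$$kE_k-\sum_{i<k}E_i=\sum_{i<k}(u_k-u_i-u_{k-i})\ge0,$$
$$\bar x_k-\bar x_{k-1}=\frac{E_k}{k(k-1)},\qquad x_k=\bar x_k+\frac{E_k}k .$$
The first line says that $E_k\ge\pi_{k-1}$. Hence $E_k\ge0$, and both $\pi_k$ and $\bar x_k$ are nondecreasing.

We claim that $\bar x_k\le(2-1/k)\pi_k$. Using $E_k=(k+1)\pi_k-k\pi_{k-1}$, induction gives
$$\bar x_k\le\Big(2-\frac2{k-1}\Big)\pi_{k-1}+\frac{k+1}{k(k-1)}\pi_k\le\Big(2-\frac1k\Big)\pi_k .$$

Fix $m<d$, and let
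$$D=\bar x_d-\bar x_m=\sum_{k>m}\frac{E_k}{k(k-1)}\ \ge\ \pi_m\,\frac{d-m}{md}.$$
For $k\le m$ we have $x_k\le2\pi_k+\frac{k+1}k\pi_k\le4\pi_m$. For $k>m$ we have $x_k\le\bar x_m+D+(k-1)D\le2\pi_m+dD$. In both cases $x_k\le4d^2D/(d-m)$. Since $\max x_k=1$,
$$\bar x_d-\bar x_m\ge\frac{d-m}{4d^2}.$$

Write $j=\sum_{m<d}(j_m-j_{m+1})\varpi_m$, where $\varpi_m$ has $m$ entries $1-m/d$ followed by $d-m$ entries $-m/d$. Then $|\varpi_m|_+=m(d-m)/d$, and
$$\varpi_m\cdot x=m(\bar x_m-\bar x_d)\le-\frac{|\varpi_m|_+}{4d}.$$
The lemma follows because $|\cdot|_+$ is subadditive and positively homogeneous. ∎

Put
$$\gamma=\frac1{80d^2},\qquad\eta=\frac1{400d^2},\qquad\rho_*=(1,2,\dots,d),$$
and write $\rho^j=\prod_k\rho_k^{j_k}$. Call $\rho\in\mathbb R^d$ *admissible* if:

- $\frac12\le\rho_k\le d$ and $\rho_{k+1}-\rho_k\ge\frac12$ for all relevant $k$;
- $(\rho_*/\rho)^j\le e^{-\gamma|j|_+}$ for all dominant $j\in\Lambda$.

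**Lemma 3.** *There is an admissible $\rho$ such that $\rho_l-\rho_a-\rho_b\ge\eta$ whenever $l>a+b$, and also whenever $l=a+b$ and $u_l=u_a+u_b$.*

*Proof.* Let $\epsilon=1/(8d)$ and $\rho_k=k-\epsilon u_k-\eta$. Since $0\le\epsilon u_k\le1/8$, everything except the second condition of admissibility is immediate.

For $0\le t\le\frac12$ we have $t\le-\log(1-t)\le t+t^2$. So
$$\log(k/\rho_k)=\epsilon x_k+\xi_k,\qquad0\le\xi_k\le\eta+(\epsilon+\eta)^2 .$$
Note that $\eta\le\epsilon/100$. For dominant $j$, Lemma 2 gives
$$\log(\rho_*/\rho)^j\le\frac{|j|_+}{d^2}\Big(-\frac1{32}+\frac1{400}+\frac{1.01^2}{64}\Big)\le-\gamma|j|_+ .\qquad∎$$

## 4. Proof of Theorem A

### 4.1. The Bérczi–Szenes formula

Let $\mathcal N$ be the vector space with coordinates $q_{ab}^l$, where $1\le a\le b$ and $a+b\le l\le d$. Its points are commutative multiplications $v_av_b=\sum_lq^l_{ab}v_l$ on $\mathbb C^d$. The Borel group preserving the subspaces $\langle v_k,\dots,v_d\rangle$ acts on $\mathcal N$.

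Let $\mathcal O$ be the orbit closure of the multiplication $\mu_0$ of $t\mathbb C[t]/(t^{d+1})$ in the basis $v_k=t^k$. The stabiliser is the automorphism group of this algebra, of dimension $d$. So
$$\dim\mathcal O=\delta:=\binom d2 .$$

Give $q^l_{ab}$ the weight $w^l_{ab}=z_l-z_a-z_b$. For a torus-invariant subvariety $Y\subset\mathcal N$, let $\operatorname{em}(Y)$ be its multidegree divided by $\prod w^l_{ab}$. Put $\Delta=\prod_{a<b}(z_b-z_a)$, and expand
$$F_d:=\Delta\cdot\operatorname{em}(\mathcal O)=\sum_{j\in\Lambda}f_jz^j\qquad\text{in }|z_1|\ll\dots\ll|z_d| .$$
The main theorem of [BS] states that
$$T^{A_d}_r=\sum_{j\in\Lambda}f_j\,c_{r+j_1}\cdots c_{r+j_d},\tag{6}$$
where $c_0=1$ and $c_i=0$ for $i<0$. Their $\widehat Q_d$ is the multidegree of $\mathcal O$ for the opposite weights.

Every torus-invariant $Y$ is a cone, since scalar matrices act by scaling. We use two standard properties of multidegrees [MS, Ch. 8].

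- **(M1)** If a coordinate $q$ of weight $w$ is not identically zero on $Y$, then $w\operatorname{em}(Y)=\sum_D\operatorname{ord}_D(q)\operatorname{em}(D)$. Here $D$ runs over the components of $Y\cap\{q=0\}$. Also $\sum_D\operatorname{ord}_D(q)\deg D=\deg Y$.

- **(M2)** By Gröbner degeneration, $\operatorname{em}(Y)$ is a sum of $\deg Y$ terms $1/\prod_{q\in S}w(q)$, with repetitions allowed. Each $S$ is a set of $\dim Y$ coordinates, none of which is identically zero on $Y$.

The cone $\mathcal O$ is the closure of the image of the map $g\mapsto\operatorname{adj}(g)\,\mu_0(g\,\cdot,g\,\cdot)$ on triangular matrices. This map is given by forms of degree $d+1$. Since $\dim\mathbb P(\mathcal O)=\delta-1$, Bézout's inequality gives
$$\deg\mathcal O\le(d+1)^{\delta-1}.\tag{7}$$

### 4.2. Neighbouring coefficients

Put $g_j=f_j\,\rho_*^{\,j}$. For $2\le k\le d$, let $\beta_k\in\Lambda$ be the exponent vector of $z_1/z_k$.

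**Lemma 4.** *For each $k$ there is a list $\mathcal R_k$ of at most $(2d)^\delta$ admissible points such that, for all $j\in\Lambda$,*
$$|g_j-g_{j-\beta_k}|\le(2d)^\delta\eta^{1-\delta}\sum_{\rho\in\mathcal R_k}(\rho_*/\rho)^j .$$

*Proof.* Write $q_{ab}=q_{ab}^{a+b}$. Since $z_k-kz_1=\sum_{i<k}w_{1i}^{i+1}$, property (M1) gives
$$\Big(1-\frac{kz_1}{z_k}\Big)F_d=\frac{\Delta}{z_k}\sum_{i<k}\sum_D\operatorname{ord}_D(q_{1i})\operatorname{em}(D).\tag{8}$$

Fix a divisor $D$ that occurs here. On the open orbit, $q_{ab}=t_at_b/t_{a+b}$, where the $t_i$ are the diagonal entries of the group element. So the functions $\tau_l=\prod_{i<l}q_{1i}$ satisfy $\tau_{a+b}=q_{ab}\tau_a\tau_b$ on $\mathcal O$. Put $u_l=\operatorname{ord}_D\tau_l$. Then
$$u_1=0,\qquad u_{a+b}-u_a-u_b=\operatorname{ord}_Dq_{ab}\ge0 .$$
The sequence $u$ is nonzero, because some $q_{1i}$ vanishes on $D$. Normality of $\mathcal O$ is not needed here: the order defined by lengths is additive, and it is positive exactly for the regular functions that vanish on $D$.

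Rescale $u$, and let $\rho$ be the point given by Lemma 3. Every coordinate that is not identically zero on $D$ then has weight at least $\eta$ at $\rho$.

By (M2), $\Delta\operatorname{em}(D)/z_k$ is a sum of $\deg D$ terms
$$\Phi=\frac{\Delta}{z_k\prod_{q\in S}w(q)},\qquad|S|=\delta-1,\qquad w(q)(\rho)\ge\eta\ \text{ for }q\in S .$$
Each factor $1/w^l_{ab}=\sum_{i\ge0}(z_a+z_b)^i/z_l^{i+1}$ in $\Phi$ has nonnegative coefficients and converges at $\rho$. Replacing $\Delta$ by $\prod_{a<b}(z_a+z_b)$ therefore gives a coefficientwise majorant of $\Phi$. Since $\rho_k\ge1$, its value at $\rho$ is at most $(2d)^\delta\eta^{1-\delta}$. Hence
$$\big|[z^j]\Phi\big|\le(2d)^\delta\eta^{1-\delta}\rho^{-j}.$$

By (7), the total number of terms $\Phi$ in (8) is $(k-1)\deg\mathcal O\le(2d)^\delta$. Let $\mathcal R_k$ list their points $\rho$. The coefficient of $z^j$ on the left of (8) is
$$f_j-kf_{j-\beta_k}=\rho_*^{-j}(g_j-g_{j-\beta_k}),$$
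and the lemma follows. ∎

**Lemma 5.** *There is a real number $L$ such that, for all $j\in\Lambda$,*
$$|f_j-L\rho_*^{-j}|\le(2d/\eta)^\delta\sum_{\rho\in\mathcal R_d}\rho^{-j}.$$

*Proof.* The vector $\beta_d$ is dominant and $|\beta_d|_+=1$. So $(\rho_*/\rho)^{\beta_d}\le e^{-\gamma}$ for every admissible $\rho$.

Apply Lemma 4 with $k=d$ at the points $j+t\beta_d$, $t=1,2,\dots$, and use $\sum_{t\ge1}e^{-\gamma t}\le1/\gamma\le1/\eta$. It follows that $L_j=\lim_{t\to\infty}g_{j+t\beta_d}$ exists, and
$$|g_j-L_j|\le(2d/\eta)^\delta\sum_{\rho\in\mathcal R_d}(\rho_*/\rho)^j .$$
Now apply Lemma 4 for any $k$ at $j+t\beta_d$, and let $t\to\infty$. This gives $L_j=L_{j-\beta_k}$. The $\beta_k$ generate $\Lambda$, so $L_j$ does not depend on $j$. ∎

### 4.3. Passing to Schur and Chern coefficients

Let $(\phi,\zeta)$ be either $(s_\lambda,\sigma_\lambda)$ or $(m_\lambda,\chi_\lambda)$. Write
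$$\frac{\phi(y_1,\dots,y_d)}{(y_1\cdots y_d)^r}=\sum_{j\in\Lambda}\phi_jy^j,\qquad\phi_j\ge0 .$$
By (6), $\zeta=\sum_j\phi_jf_j$. In the Schur case this uses $c_{i_1}\cdots c_{i_d}=\sum_\lambda K_{\lambda,i}S_\lambda$, where $K_{\lambda,i}$ are the Kostka numbers.

Let $\kappa=\lambda-(r^d)$. It is dominant, and $|\kappa|_+=h(\lambda)$. Put
$$W=\sum_j\phi_j\rho_*^{-j}=(d!)^r\,\phi\big(1,\tfrac12,\dots,\tfrac1d\big).$$
Since $\phi_\kappa=1$, we have $W\ge\rho_*^{-\kappa}$.

A semistandard tableau of shape $\lambda$ is determined by the number of entries $b$ in row $a$, for all $a<b$. Also $m_\lambda\le s_\lambda$ coefficientwise. So in both cases, for admissible $\rho$,
$$\sum_j\phi_j\rho^{-j}\le\rho^{-\kappa}\prod_{a<b}\frac1{1-\rho_a/\rho_b}\le(2d)^\delta\rho^{-\kappa}\le(2d)^\delta e^{-\gamma h(\lambda)}\,W .$$
Together with Lemma 5 and $|\mathcal R_d|\le(2d)^\delta$, this gives
$$\Big|\frac\zeta W-L\Big|\le\Big(\frac{8d^3}\eta\Big)^\delta e^{-\gamma h(\lambda)}=(3200\,d^5)^\delta e^{-\gamma h(\lambda)}.\tag{9}$$

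To find $L$, take the Schur coefficient of $\lambda=(dr)$ and let $r\to\infty$. Then $h(\lambda)=(d-1)r\to\infty$. By (4),
$$\frac W\zeta=s_{(dr)}\big(1,\tfrac12,\dots,\tfrac1d\big)\longrightarrow\prod_{k=2}^d\frac1{1-1/k}=d .$$
So $L=1/d$. Finally,
$$d\,(3200\,d^5)^\delta\le(6d)^{5\delta+1}\le(6d)^{5d^2/2}=e^{\gamma R_d}.$$
Multiplying (9) by $d$ proves Theorem A. ∎

## 5. The stronger positivity conjecture

Bérczi and Szenes conjectured that all $f_j\ge0$; see [BS] and [B1, Conjecture 1.2(1)]. By (6), this would imply Rimányi's conjecture. The next two calculations show where that route stops. They are elementary, and I claim no priority for them.

**Proposition C.** *For $d=4$, all $f_j\ge0$, so Rimányi's conjecture holds for $A_4$ and all $r$. For $d=5$, we have $f_{(1,0,1,-1,-1)}=-1$.*

*Proof.* Put
$$\Pi_d=\prod_{a<b\le d}\frac{z_b-z_a}{z_b-z_a-z_1}=\prod_{a<b\le d}\Big(1+\frac{z_1}{z_b-z_a-z_1}\Big).$$
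Each factor has nonnegative coefficients.

By [BS], $\widehat Q_4=2z_1+z_2-z_4$. So $F_4=\Pi_4\cdot(z_4-2z_1-z_2)/(z_4-2z_2)$. The first claim follows from the identity
$$\frac{z_2-z_1}{z_2-2z_1}\cdot\frac{z_4-z_2}{z_4-z_2-z_1}\cdot\frac{z_4-2z_1-z_2}{z_4-2z_2}
=\frac{z_4-z_2}{z_4-2z_2}+\frac{z_1}{z_2-2z_1}\cdot\frac{z_4-z_2}{z_4-z_2-z_1},$$
whose right side has nonnegative coefficients.

The polynomial $\widehat Q_5$ of [BS] can be written as
$$(2z_1+z_2-z_5)\big[(z_4-2z_2)(z_5-z_2-z_3)+(z_2-2z_1)(z_5-z_1-2z_2)\big].$$
Hence $F_5/\Pi_5$ is a power series in $z_1,z_2$ that begins
$$1+(z_2-2z_1)U+\cdots,\qquad U=\frac1{z_5}+\frac{z_5}{z_4(z_5-z_3)} .$$
To first order in $z_1$, the only term of $\Pi_5$ with a negative power of $z_2$ is $z_1/z_2$. So the coefficient of $z_1^1z_2^0$ in $F_5$ is
$$-U+\sum_{b=3}^5\frac2{z_b}+\sum_{3\le a<b\le5}\frac1{z_b-z_a}.$$
The monomial $z_3/(z_4z_5)$ occurs only in $-U$, with coefficient $-1$. ∎
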